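\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{{\cal H}^\infty}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\title{A remark on the choice of signs\\ in bounded Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This note gives a short deterministic proof of the two main theorems of Maurizi and Queff\'elec \cite{MQ}, which measure how far a bounded Dirichlet series can be from converging absolutely. We begin with the notation.

Let $\Hi$ be the algebra of Dirichlet series $f(s)=\sum a_nn^{-s}$ which converge to a bounded function on $\Re s>0$, and let $\|f\|_\infty$ be the supremum of $|f|$ there. Write $\Omega(n)$ for the number of prime factors of $n$, with multiplicity. For an integer $d\ge1$, the subspace $\Hi(d)$ is defined by requiring $a_n=0$ when $\Omega(n)>d$. For a Dirichlet polynomial $P(s)=\sum a_nn^{-s}$ we put
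$$\|P\|_W=\sum|a_n|,\qquad \|P\|_2^2=\sum|a_n|^2 .$$
The Sidon constant $S(\Lambda_N)$ is the supremum of $\|P\|_W/\|P\|_\infty$ over the non-zero $P$ supported on $n\le N$. Finally,
$$\sigma_d=\frac{d-1}{2d},\qquad \lambda(N)=\sqrt{\log N\log\log N}.$$

Bohr's problem on absolute convergence leads to two quantitative questions.

\smallskip
\noindent{\bf Question 1:} For which $\alpha$ is $\sum|a_n|n^{-\sigma_d}(\log n)^\alpha$ finite for every $f\in\Hi(d)$?

\smallskip
\noindent{\bf Question 2:} How large is $S(\Lambda_N)$?

\smallskip
In both, the examples come from polynomials with many unimodular coefficients and a small supremum. Our observation is that the \emph{supremum of the sum} $\sum\pm n^{-s}$ is controlled by the \emph{quadratic norm of the product} $\prod(1\pm tn^{-s})$, which the parallelogram law keeps small.

Section 2 reviews earlier work. Section 3 contains the proofs. The only outside result they use is Chebyshev's elementary estimate (see \cite{RA}): there is a constant $c>0$ such that
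\begin{equation}\label{cheb}
\#\{p\ \text{prime}:\ x/2<p\le x\}\ \ge\ \frac{cx}{\log x}\qquad(x\ge2).
\end{equation}

\section{The known answers and their proofs}

Bohnenblust and Hille \cite{BH} showed that the strip of uniform but not absolute convergence can have width $\frac12$, and width $\sigma_d$ for $\Hi(d)$. Balasubramanian, Calado and Queff\'elec \cite{BCQ} proved that $\alpha=\frac{d-1}2$ is admissible in Question 1. Theorem 3.1 of \cite{MQ} says that no larger exponent is. Theorem 3.2 of \cite{MQ} is the case $b=1$ of
\begin{equation}\label{sidon}
S(\Lambda_N)\ge\sqrt N\exp\bigl(-(b+o(1))\lambda(N)\bigr)\qquad(N\to\infty).
\end{equation}
De la Bret\`eche \cite{LAB} obtained $b=1/\sqrt2$, and Defant, Frerick, Ortega-Cerd\`a, Ouna\"{\i}es and Seip \cite{DFOOS} proved that this value is best possible.

The examples have been produced in two ways.
\begin{enumerate}
\item \emph{Walsh matrices} \cite{BH,MQ}. One builds vectors of polynomials in many variables by repeated use of a matrix with unimodular entries and orthogonal rows. This is explicit, but the support has to be a product of blocks of primes, and the outcome in \cite{MQ} is $b=1$.
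\item \emph{Random signs} \cite{BOAS,LAB,MQ}. Any support is allowed. The price is the Kahane--Salem--Zygmund inequality \cite{SZ,KA}, whose usual proof joins subgaussian estimates to Bernstein's inequality on the polytorus. The value $b=1/\sqrt2$ is then reached through the distribution of smooth numbers and Dickman's function (see \cite{BR}).
\end{enumerate}

Lemma \ref{key} below replaces both devices. It is deterministic, and it needs no product structure in the support. It also bounds all partial sums, so that Question 1 is settled by writing down a uniformly convergent series, without the closed graph reduction of \cite{MQ}.

The inequality in that lemma is of Kahane--Salem--Zygmund type and is not new. What is offered is its proof, which we have not seen elsewhere, although each ingredient has a history. The parallelogram law drives the Rudin--Shapiro construction \cite{RU}. Making choices one by one so as to hold down a potential is the method of Erd\H os and Selfridge \cite{ES} and of Spencer \cite{SP}. Our potential is the norm of a Riesz-type product, and stands in for the exponential integral of \cite{SZ}. Inequality (\ref{eval}) is the standard point evaluation bound in $H^2$ of a polydisk, seen from Bohr's point of view (cf.\ \cite{HLS}). The test set in Corollary \ref{block} and the choice of $d$ in Theorem \ref{t2} are adapted from \cite{MQ}, and the summation of disjoint blocks is classical \cite{BH,BOAS}.

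\section{Choosing the signs by the parallelogram law}

Let $A$ be a finite set of integers $n\ge2$, and let $t>0$. Multiplying a Dirichlet polynomial $F$ by $n^{-s}$ only moves its coefficients, so the parallelogram law gives
$$\|(1+tn^{-s})F\|_2^2+\|(1-tn^{-s})F\|_2^2=2(1+t^2)\|F\|_2^2 .$$

\noindent{\bf Rule:} \emph{Start from $F=1$ and run through $A$ in increasing order. At $n$, replace $F$ by $(1+t\eps_nn^{-s})F$, where $\eps_n=\pm1$ is the sign giving the smaller norm $\|\cdot\|_2$ (take $+1$ in case of a tie).}

\medskip
Each step multiplies $\|F\|_2^2$ by at most $1+t^2$. Hence, at every stage,
\begin{equation}\label{pot}
\|F\|_2^2\le e^{t^2|A|}.
\end{equation}

\begin{lem}\label{key}
Fix $r$ primes and an integer $d\ge 1$. Let $A$ be a non-empty set of products of $d$ of these primes, repetitions being allowed. Then the signs given by the Rule with $t=\sqrt{r/|A|}$ satisfy
$$\Bigl|\sum_{n\in A,\ n\le y}\eps_nn^{-s}\Bigr|\le 2^d\sqrt{r|A|}\qquad(y\ge1,\ \Re s\ge0).$$
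\end{lem}

\pf The bound is trivial if $|A|\le r$, so assume $t<1$. Fix $y$ and $s$, and call the sum $P$. Choose a complex number $z$ with $|z|=\frac12$ and $z^dP=2^{-d}|P|$. The function $\chi(m)=z^{\Omega(m)}m^{-s}$ is completely multiplicative. For $n\in A$, $n\le y$, put $w_n=t\eps_n\chi(n)$, so that
$$|w_n|\le t/2,\qquad \sum w_n=t\,2^{-d}|P|.$$
Let $c_m$ be the coefficients of $F$ once these $n$ have been treated, $m$ running over the integers composed of our $r$ primes. By Cauchy--Schwarz and (\ref{pot}),
\begin{equation}\label{eval}
\prod|1+w_n|^2=\Bigl|\sum_m c_m\chi(m)\Bigr|^2\le e^r\sum_m4^{-\Omega(m)}=e^r\Bigl(\frac43\Bigr)^r\le e^{4r/3}.
\end{equation}
For $|w|\le\frac12$, the Taylor series gives $|w-\log(1+w)|\le|w|^2$. Taking real parts and summing, we get
$$t\,2^{-d}|P|\le\sum\log|1+w_n|+\sum|w_n|^2\le\frac{2r}3+\frac r4\le r .$$
Since $r/t=\sqrt{r|A|}$, this is the claim.\fin

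Both theorems of \cite{MQ} come from the most obvious choice of $A$.

\begin{cor}\label{block}
For $d\ge1$ and $N\ge2^d$, there is a polynomial $Q\in\Hi(d)$, supported in $(2^{-d}N,N]$, whose partial sums are all bounded by $1$ on $\Re s\ge0$, and such that
\begin{equation}\label{wiener}
\|Q\|_W\ge2^{-d}\Bigl(\frac{cN^{1/d}}{\log N}\Bigr)^{\frac{d-1}2}.
\end{equation}
\end{cor}

\pf Take the $r$ primes in $(\frac12N^{1/d},N^{1/d}]$. By (\ref{cheb}), $r/d\ge cN^{1/d}/\log N$. Let $A$ consist of all products of $d$ of them, so that $|A|\ge r^d/d!\ge r(r/d)^{d-1}$. Let $Q$ be the polynomial $\sum_{n\in A}\eps_nn^{-s}$ of Lemma \ref{key}, divided by $2^d\sqrt{r|A|}$. Then $\|Q\|_W=2^{-d}\sqrt{|A|/r}$, and (\ref{wiener}) follows.\fin

We first keep $d$ fixed.

\begin{theo}[{\cite[Theorem 3.1]{MQ}}]\label{t1}
Let $d\ge1$ and $\alpha>\frac{d-1}2$. There is a series $f(s)=\sum a_nn^{-s}$ in $\Hi(d)$, uniformly convergent on $\Re s\ge0$, such that
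$$\sum|a_n|\,n^{-\sigma_d}(\log n)^\alpha=\infty .$$
\end{theo}

\pf Put $N_j=2^{d2^j}$, and for $j\ge1$ let $Q_j$ be given by Corollary \ref{block} with $N=N_j$. Its support lies in $(N_{j-1},N_j]$. These intervals are disjoint and all partial sums of the $Q_j$ are bounded by $1$. Therefore
$$f=\sum_{j\ge1}j^{-2}Q_j$$
converges uniformly on $\Re s\ge0$ as a Dirichlet series, and $f\in\Hi(d)$. On the $j$-th interval we have $\log n\ge\frac12\log N_j$. By (\ref{wiener}), that interval contributes at least
$$j^{-2}\,\|Q_j\|_W\,N_j^{-\sigma_d}\bigl(\tfrac12\log N_j\bigr)^\alpha\ \ge\ C\,j^{-2}\,2^{\,j(\alpha-\frac{d-1}2)},$$
with $C=C(d,\alpha)>0$. This tends to infinity with $j$.\fin

Next we let $d$ grow with $N$.

\begin{theo}[{\cite[Theorem 3.2]{MQ}}]\label{t2}
As $N\to\infty$,
$$S(\Lambda_N)\ge\sqrt N\exp\bigl(-(1+o(1))\lambda(N)\bigr).$$
\end{theo}

\pf Take $d=\lfloor\sqrt{\log N/\log\log N}\rfloor$. For large $N$, (\ref{wiener}) gives
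$$2\log S(\Lambda_N)\ge\log N-\frac{\log N}d-d\log\log N-O(d).$$
Both $(\log N)/d$ and $d\log\log N$ are equivalent to $\lambda(N)$, and $d=o(\lambda(N))$.\fin

This completes the proof of the two main results of \cite{MQ}. That paper closes by suggesting that $b=1$ might be optimal if only square-free integers are used. This is not so. Since the set $A$ in Lemma \ref{key} is at our disposal, we may let the prime factors have different sizes, and a direct count then yields de la Bret\`eche's sharp constant.

\begin{theo}\label{t3}
Inequality (\ref{sidon}) holds with $b=1/\sqrt2$, even if one uses only polynomials with coefficients $0,\pm1$ supported on square-free integers.
\end{theo}

\pf Let $N$ be large, $d=\lfloor\sqrt{2\log N/\log\log N}\rfloor$ and $x=N^{1/d}$. Then
\begin{equation}\label{param}
\log x\sim d\log\log x\sim\lambda(N)/\sqrt2,\qquad d=o(\log x).
\end{equation}
Set $k_0=k_d=0$, choose $k_1,\dots,k_{d-1}$ in $\{1,\dots,d\}$, and put $x_j=2^{k_j-k_{j-1}}x$. Thus $x_1\cdots x_d=N$, and $\log x_j\sim\log x$ uniformly. Now choose successively distinct primes $q_j\in(x_j/2,x_j]$, $1\le j\le d$. By (\ref{cheb}), the number of possibilities for $q_j$ is at least
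$$\frac{cx_j}{\log x_j}-d\ \ge\ \frac{cx_j}{2\log x}.$$
The tuple $(q_1,\dots,q_d)$ determines the $x_j$, hence the $k_j$. So we obtain at least $d^{d-1}N(c/(2\log x))^d$ different tuples.

Let $A$ be the set of the products $q_1\cdots q_d$. They are square-free and at most $N$, and each comes from at most $d!\le d^{d-1}$ tuples. Hence $|A|\ge N(c/(2\log x))^d$, while the number of primes involved is $r\le2^dx$. For $P(s)=\sum_{n\in A}\eps_nn^{-s}$, Lemma \ref{key} gives
$$2\log\frac{\|P\|_W}{\|P\|_\infty}\ge\log\frac{|A|}{4^dr}\ge\log N-\log x-d\log\log x-O(d),$$
and we conclude by (\ref{param}).\fin

\noindent{\bf Remark:} If $F=\sum c_mm^{-s}$ is the current product, the Rule says that $\eps_n=-1$ exactly when $\sum_mc_mc_{mn}>0$. Each sign is thus decided by one finite sum, and no supremum is ever computed. This is a recursion, and not a fast one. Walsh matrices keep the advantage of a closed formula for the coefficients, on the supports to which they apply.

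\end{document}
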